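# Fastest barrier profile and best subdivision for Kramers' escape rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly the potential that maximises Kramers' escape rate at high friction when the height, the width and the largest slope of the barrier are prescribed. The maximiser is unique and has a single intermediate well on each flank. We also find the best subdivision into $N$ steps of unrestricted lengths. Its rate increases strictly with $N$, and can exceed that of every equal-step subdivision of the same height by a factor exponential in the height.

**PACS Nos** 05.40.Jc, 82.20.Db, 02.30.Yy

## 1. Introduction

The rate at which thermal noise carries a system over a barrier governs much of chemical and biological kinetics. In Kramers' theory [1,2] the height of the barrier sets the Arrhenius factor and its shape sets the prefactor. One may therefore ask how much can be gained by changing the shape alone, as a catalyst might do by creating intermediates.

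Bekele, Ananthakrishna and Kumar [3] cut each flank of a W-shaped potential into $N$ equal steps. Solving the eigenvalue equation numerically, they found a best value of $N$, with an enhancement of up to 35 in their examples. Acceleration by intermediates was later found in a model of protein folding [4] and for two-segment potentials [5]. Chupeau *et al* [6] minimised the mean first passage time over all potentials lying between two constants. Their optimum, a linear descent between two plateaus, begins and ends with a jump and so needs an infinite force. For continuous profiles they used simulated annealing on a grid and trial shapes. More recently, Kumar, Shpielberg and Pal [7] found numerically that the passage time keeps falling as pairs of equally spaced kinks are added, the slopes growing with the number of kinks. None of these works gives the best profile at a finite force, the largest possible value of the exact rate, or the best way to place $N$ steps.

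In the present work we solve these three problems. We first maximise the exact rate over all potentials lying between two arbitrary curves, and then obtain the force-limited optimum and the $N$-step optimum in closed form. The same constraints are imposed on the mean first passage time in Appendix B, where the result of [6] appears as the limit of infinite force. Our analysis uses Prüfer's phase method [8]. That method is classical, as is the study of extremal eigenvalues under bounds on the coefficients [9,10].

## 2. The Methodology

We measure energy in units of $k_BT$ and set the diffusion constant to unity. The Smoluchowski equation is

$$\partial_tP=\partial_x(\partial_x+U')P. \tag{1}$$

Putting $P=e^{-U}\psi\, e^{-k^2t}$ gives

$$(e^{-U}\psi')'+k^2e^{-U}\psi=0. \tag{2}$$

As in [3], the escape rate $\lambda$ is the lowest nonzero eigenvalue $k^2$. Equivalently,

$$\lambda=\inf_\psi\frac{\int\psi'^2e^{-U}dx}{\min_z\int(\psi-z)^2e^{-U}dx}. \tag{3}$$

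Define a continuous phase $\theta$ by $\tan\theta=-e^{-U}\psi'/(k\psi)$. Eq. (2) becomes

$$\theta'=k\left(e^{-U}\cos^2\theta+e^{U}\sin^2\theta\right). \tag{4}$$

The potential is to be varied on $0<x<2L$. Outside this interval we keep the linear walls of [3], namely $U=-Fx$ on the left and $U=F(x-2L)$ on the right. The continuous spectrum then starts at $F^2/4$, and below it we write

$$k=\frac{F}{2\cosh\eta},\qquad \eta>0. \tag{5}$$

The normalisable solution on the left is $\psi=\exp(-ke^{-\eta}x)$. Hence $\theta(0)=\theta_0$, where $\tan\theta_0=e^{-\eta}$. On the right, normalisability requires $\theta(2L)=-\theta_0$ modulo $\pi$. The sum $\theta(2L)+\theta_0$ is continuous and strictly increasing in $k$, and vanishes as $k\to0$. The rate is therefore fixed by

$$\theta(2L)+\theta_0=\pi. \tag{6}$$

Now confine the potential to a *corridor* $U_{\rm lo}(x)\le U(x)\le U_{\rm hi}(x)$, whose boundaries are any bounded measurable functions. Let

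$$g(x,\theta)=\min_{U_{\rm lo}(x)\le u\le U_{\rm hi}(x)}\left(e^{-u}\cos^2\theta+e^{u}\sin^2\theta\right). \tag{7}$$

The bracket is strictly convex in $u$. Its unique minimiser is the allowed value nearest to $-\ln|\tan\theta|$. Since $g$ is Lipschitz in $\theta$, the equation

$$\theta_*'=k\,g(x,\theta_*),\qquad\theta_*(0)=\theta_0 \tag{8}$$

has a unique solution. Suppose that this solution satisfies Eq. (6) at some $k=k_*<F/2$. The minimiser in Eq. (7), taken along $\theta_*$, is then a potential $U_*$ with rate $k_*^2$.

Take any other $U$ in the corridor and solve Eq. (4) at $k=k_*$. Then $\theta'=k_*[g(x,\theta)+\epsilon(x)]$ with $\epsilon\ge0$. Writing $g(x,\theta)-g(x,\theta_*)=\alpha(x)(\theta-\theta_*)$ with $\alpha$ bounded, and integrating, we get

$$\theta(2L)-\theta_*(2L)=k_*\int_0^{2L}\epsilon(x)\exp\Big(k_*\int_x^{2L}\alpha\,dy\Big)dx\ \ge0. \tag{9}$$

So Eq. (6) for $U$ has a root $k\le k_*$. Equality forces $\epsilon=0$ almost everywhere, whence $\theta=\theta_*$ and $U=U_*$.

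It is convenient to express this through $w=U+\ln|\tan\theta|$. This quantity equals $\ln|\phi_-/\phi_+|$, where $\phi_+=e^{-U/2}\psi$ and $\phi_-=-e^{-U/2}\psi'/k$ are the supersymmetric partner wave functions used in [3,11]. We have shown that *a potential in the corridor with $\lambda<F^2/4$ is the unique maximiser of the rate if and only if, almost everywhere,*

$$U=U_{\rm hi}\ \text{ where } w<0,\qquad U=U_{\rm lo}\ \text{ where } w>0. \tag{10}$$

No symmetry has been assumed so far. For a Lipschitz potential and $0<\theta<\pi/2$, Eq. (4) gives

$$w'=U'+2k\cosh w,\qquad w(0)=U(0)-\eta. \tag{11}$$

If $U$ is symmetric about $x=L$, Eq. (6) is equivalent to $\theta(L)=\pi/2$, and $w$ is symmetric too. Thus $k^2$ is the rate precisely when the solution of Eq. (11) reaches $+\infty$ at $x=L$.

## 3. The model and its solution

### 3.1 *The model potentials and their parameterization*

We consider all potentials, symmetric or not, that satisfy

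$$U(0)=U(2L)=0,\quad U(L)=h,\quad |U'|\le F,\quad h-H\le U\le H \tag{12}$$

on $0\le x\le 2L$, with $h>2$, $FL>h$ and $H\ge h$. The choice $H=h$ keeps the potential between the initial minimum and the barrier top. The choice $H=\infty$ removes the last condition.

In [3] each flank has $N$ equal ascents and $N-1$ equal descents, all of slope $\pm F$. The parameter $\rho$ used there is the ratio of total descent to total ascent, so that

$$FL=\sigma h,\qquad \sigma=\frac{1+\rho}{1-\rho}. \tag{13}$$

Fixing $\rho$ thus amounts to fixing $F$. The barrier parameter of [3] is $u_0=h/2$.

Every potential obeying Eq. (12) lies in the corridor

$$U_{\rm hi}=\min(Fx,\,H),\qquad U_{\rm lo}=\max\big(h-F(L-x),\,h-H\big) \tag{14}$$

for $0\le x\le L$, continued by reflection to $L\le x\le 2L$.

On an ascent of slope $F$, Eqs (5) and (11) give $dU=d\chi(w)$, where

$$\chi(w)=\int_0^w\frac{\cosh\eta\;dv}{\cosh\eta+\cosh v}=2\coth\eta\ \mathrm{artanh}\Big(\tanh\frac\eta2\tanh\frac w2\Big). \tag{15}$$

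The function $\chi$ is odd and increasing, with $\chi(\eta)=\coth\eta\,\ln\cosh\eta$ and $\chi(\infty)=\eta\coth\eta$. Both of these values have positive derivative in $\eta$. Their sum

$$S(\eta)=(\eta+\ln\cosh\eta)\coth\eta \tag{16}$$

increases from 1 to $\infty$.

For the undivided W-potential, whose slope is $h/L$, the flank is a single ascent. Its rate is $\lambda_W=(h/2L)^2/\cosh^2\eta_W$ with $S(\eta_W)=h$. This agrees with Eq. (20) of [3], in which $\alpha_0=\coth\eta_W$.

### 3.2 *Solution for an arbitrary profile*

For $\eta\ge\eta_W$ define $H_1,H_2$ and $w_1,w_2\ge0$ by

$$\begin{aligned}H_1&=\min(\chi(\eta),H),&\qquad \chi(w_1)&=\chi(\eta)-H_1,\\ H_2&=\min(\chi(\infty),H),&\qquad \chi(w_2)&=\chi(\infty)-H_2.\end{aligned} \tag{17}$$

Note that $H_1+H_2\ge h$. With $\mathrm{gd}\,w=\int_0^w dv/\cosh v$, we build the left flank from five pieces and follow $w$ along them by Eq. (11).

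1. An ascent of slope $F$ from $0$ to $H_1$ takes $w$ from $-\eta$ to $-w_1$.
2. A plateau of length $\mathrm{gd}\,w_1/2k$ takes $w$ to $0$.
3. A descent of slope $-2k$ to the level $h-H_2$ keeps $w=0$.
4. A plateau of length $\mathrm{gd}\,w_2/2k$ takes $w$ to $w_2$.
5. An ascent of slope $F$ to the level $h$ takes $w$ to $+\infty$.

The five lengths add up to $L$ when

$$FL=H_1+H_2+\big(H_1+H_2-h+\mathrm{gd}\,w_1+\mathrm{gd}\,w_2\big)\cosh\eta. \tag{18}$$

The right side is continuous, equals $h<FL$ at $\eta=\eta_W$, and diverges as $\eta\to\infty$. So there is a root $\eta>\eta_W$. The symmetric potential built from it has rate $k^2$, and it obeys Eq. (12) because $2k<F$.

The first plateau is present only if $H_1=H$, and the second only if $H_2=H$. Hence $U=U_{\rm hi}$ on pieces 1 and 2, where $w\le0$, and $U=U_{\rm lo}$ on pieces 4 and 5, where $w\ge0$. Condition (10) holds. This potential is therefore the unique maximiser in the corridor, and so also in the class (12). In particular the root $\eta>\eta_W$ is unique. We call the corresponding rate $\lambda_{\max}$.

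If $\eta\coth\eta\le H$, both plateaus are absent and Eq. (18) reduces to

$$S(\eta)-h=\frac{FL-h}{1+\cosh\eta}. \tag{19}$$

### 3.3 *Solution for $N$ steps*

We now allow only the slopes $\pm F$, as in [3], but leave all the step lengths free. Consider a symmetric potential with at most $n=N-1\ge1$ descents on the left flank, and take $H=\infty$. The descents have total length $\ell=(FL-h)/2F$. By Section 3.2 the rate is below $F^2/4$, so it has a corresponding $\eta$.

By Eqs (11) and (15), the derivative of $\chi(w)-U$ vanishes on the ascents, while on the descents it equals

$$c(w)=\frac{2F\cosh w}{\cosh\eta+\cosh w}.$$

Integrating from $0$ to $L$ gives the exact identity

$$S(\eta)-h=\sum_{\rm descents}\int c(w)\,dx. \tag{20}$$

The function $c$ is even and increases strictly with $|w|$.

On a descent $w'=-2k(\cosh\eta-\cosh w)$, which has fixed points at $\pm\eta$. Either $|w|\ge\eta$ throughout the descent, or $w$ is a translate of the solution $\bar w$ given by

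$$\tanh\frac{\bar w(s)}2=-t\tanh\kappa s,\qquad t=\tanh\frac\eta2,\quad\kappa=\frac F2\tanh\eta. \tag{21}$$

Now $c(\bar w(s))$ is even in $s$, increases strictly with $|s|$, and stays below $c(\eta)$. A descent of length $b$ therefore contributes to Eq. (20) at least

$$C(b)=2\int_0^{b/2}c(\bar w(s))\,ds.$$

Equality holds only if $w$ runs from $\omega$ to $-\omega$, where $\tanh(\omega/2)=t\tanh(\kappa b/2)$.

Since $C(b)$ is the change of $\chi(w)-U$ along such a descent, we have $C(b)=F(b-a)$. Here $a=2\chi(\omega)/F$ is the length of the ascent that brings $w$ back from $-\omega$ to $\omega$. By Eq. (15),

$$\tanh\frac{\kappa a}2=t^2\tanh\frac{\kappa b}2. \tag{22}$$

Further, $C(0)=0$ and $C'(b)=c(\bar w(b/2))$ is strictly increasing, so $C$ is strictly convex. Counting absent descents as having zero length, Jensen's inequality gives

$$S(\eta)-h\ \ge\ n\,C(\ell/n). \tag{23}$$

Equality requires $n$ descents of equal length, each running from $\omega$ to $-\omega$.

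To turn this into a bound on $\eta$, put $X=t^2\tanh(\kappa b/2)$ and write Eq. (22) as

$$Fa=4\cdot\frac{\mathrm{artanh}\,X}{X}\cdot\frac{t(1+t^2)}2\cdot\tanh\frac{\kappa b}2 .$$

At fixed $F$ and $b$ each factor increases with $\eta$, so $C(b)$ decreases with $\eta$. Consequently the equation

$$S(\eta)-h=(N-1)F(b-a),\qquad b=\frac{FL-h}{2F(N-1)}, \tag{24}$$

has exactly one root $\eta_N>\eta_W$, and Eq. (23) says that $\eta\ge\eta_N$. The rate is thus at most $\lambda_N=F^2/(4\cosh^2\eta_N)$.

The equality conditions determine a single profile. At $\eta=\eta_N$ it consists of

- a first ascent of height $\chi(\eta)+\chi(\omega)$;
- $N-1$ descents of length $b$, separated by ascents of length $a$;
- a last ascent of height $\chi(\infty)+\chi(\omega)$.

Its net rise is $S+nF(a-b)=h$ and its length is $h/F+2nb=L$. Along it $w$ goes from $-\eta$ to $+\infty$, so it does have the rate $\lambda_N$.

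Because $a<b$, the intermediate steps form a *descending* staircase. The profile obeys the last condition of Eq. (12), and so remains optimal for finite $H$, whenever $\chi(\infty)+\chi(\omega)\le H$.

Finally, $nC(\ell/n)=\ell\,C(b)/b$ decreases strictly with $n$, by strict convexity. Hence $\eta_{N+1}<\eta_N$. Also $C(b)/b=c(0)+O(b^2)$, uniformly for $\eta_W\le\eta\le\eta_2$, and $\ell\,c(0)$ is the right side of Eq. (19). Since $S'>0$, the root $\eta_N$ approaches that of Eq. (19) with an error $O(N^{-2})$.

## 4. Results and discussion

We now collect the results. *Among all potentials obeying Eq. (12), the largest escape rate is $\lambda_{\max}=F^2/(4\cosh^2\eta)$, with $\eta$ given by Eq. (18). It is attained by exactly one potential, which has a single intermediate well on each flank.* The descent into this well has slope $-2\sqrt{\lambda_{\max}}$.

For the potentials with slopes $\pm F$, *the best $N$-step subdivision is the staircase of Section 3.3. Its rate, given by Eq. (24), increases strictly with $N$ and lies within $O(N^{-2})$ of $\lambda_{\max}$ for $H=\infty$.* Its first and last ascents are unequal, so the equal-step potential is never the best one for any $N\ge2$.

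There is no optimal number of steps for finite $H$ either. The maximiser of Section 3.2 can be approximated uniformly by potentials of slope $\pm F$ obeying Eq. (12): one replaces short segments by teeth pointing away from the nearer energy bound. By Eq. (3), changing $U$ by at most $\varepsilon$ changes the rate by at most a factor $e^{2\varepsilon}$. These potentials therefore approach $\lambda_{\max}$, and by uniqueness none attains it.

The finite optimum found in [3] is thus a consequence of making the steps equal. That choice leaves the first intermediate minimum only

$$\frac{h}{1-\rho}\Big(\frac1N-\frac{\rho}{N-1}\Big)$$

above the initial state. This gap is largest at $N=1/(1-\sqrt\rho)$, which is about 9.5 for $\rho=0.8$ whatever the height. This suggests why the value 9 was found in [3] for all three heights studied.

The dependence of $\lambda_{\max}$ on the force is simple for a high barrier. Eq. (19) can be rewritten as $S-h=2kL-S/\cosh\eta$. Using $S=2\eta-\ln2+O(\eta e^{-2\eta})$ and $\eta>\eta_W=h/2+O(1)$, we obtain

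$$\lambda_{\max}=\frac1{L^2}\,W_0^2\!\left(\frac{FL\,e^{-h/2}}{\sqrt2}\right)\left[1+O(he^{-h/2})\right], \tag{25}$$

where Lambert's function $W_0(y)$ solves $W_0e^{W_0}=y$. The error is uniform over the range in which the plateaus are absent. For $H=h$ that range extends to $FL$ of order $he^h$.

For $FL\ll e^{h/2}$, Eq. (25) gives $\lambda_{\max}\simeq F^2e^{-h}/2$. Once $FL$ exceeds $e^{h/2}$, the Arrhenius factor is gone and the rate grows only logarithmically with the force.

For finite $H$ the rate eventually saturates. As $F\to\infty$, Eq. (18) forces $\eta\to\infty$, so that $H_i=H$ and $w_i\ge\chi(w_i)\to\infty$. Hence

$$\lambda_{\max}\to\left(\frac{\pi+2H-h}{2L}\right)^2. \tag{26}$$

Equal steps can do nothing comparable. We show in Appendix A that every equal-step potential lying between $0$ and $h$ obeys

$$\lambda\le\frac{(h+4)^4}{16L^2}\,e^{-h}, \tag{27}$$

whatever $N$ and $\rho$ may be. Since $\lambda_W\simeq h^2e^{-h}/2L^2$, the enhancement factor $f=\lambda/\lambda_W$ of [3] is then at most about $h^2/8$ for large $h$. Within the same energy range, Eq. (26) gives $f\simeq e^h/2$.

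For a direct comparison, take the case $h=24$, $\rho=0.8$ of [3]. By Eqs (5) and (13),

$$f=\sigma^2\,\frac{\cosh^2\eta_W}{\cosh^2\eta}\simeq\sigma^2e^{-(S-h)}, \tag{28}$$

with $\sigma=9$. The following values, apart from the quoted 35, are hand evaluations of our formulae.

| Profile | $S-h$ | $f$ |
|---|---|---|
| Best equal steps, $N=9$ [3] | – | 35 |
| Best nine steps, Eq. (24) | 0.054 | 77 |
| Best of all profiles, Eq. (19) | 0.0017 | 80.9 |

The nine-step optimum has the same slopes, walls, height and width as the potential of [3], and stays between $0$ and $h$. At $\rho=0.99$, Eq. (19) gives $f\simeq3.8\times10^4$, whereas Eq. (27) limits equal steps to $f<134$.

The same picture holds for the mean first passage time studied in [5–7]. Appendix B gives its exact minimum under the constraints (12). At a given largest force, the best profile has at most four kinks, and no further kinks can improve on it.

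Our results assume high friction and a constant diffusion coefficient. The upper bound $\lambda_{\max}$ does extend to several dimensions with isotropic diffusion, if $U$ is the potential of mean force along one Cartesian coordinate $x$. This follows by restricting the trial functions in the variational principle to functions of $x$. We have not treated inertia, nor the $N$-step optimum when the staircase would cross the energy bounds.

In conclusion, the height, width and largest slope of a barrier set a sharp, explicit limit on the escape rate. One correctly shaped intermediate well on each flank attains this limit, and subdivision with a fixed slope approaches it as the number of steps grows.

## Appendix A

To prove Eq. (27), let a flank have $N\ge2$ ascents of length $a$ and $N-1$ descents of length $b$. It stays between $0$ and $h$ exactly when $b\le a$. It also satisfies $U(L-x)=h-U(x)$. Therefore, with $Z=\int_0^{L/2}e^{-U}dx$, we have $\int_{L/2}^Le^Udx=e^hZ$.

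In Eq. (3) take $\psi$ odd about $x=L$, equal to 1 for $x\le L/2$ and to $(e^hZ)^{-1}\int_x^Le^Udy$ for $L/2\le x\le L$. This gives

$$\lambda\le e^{-h}/Z^2. \tag{A1}$$

Write $U=\gamma x+R(x)$ with $\gamma=F(a-b)/(a+b)\ge0$. Then $R$ is a periodic triangular wave between $0$ and $M=h-\gamma L$. The mean of $e^{-R}$ over any linear piece is $\mu=(1-e^{-M})/M$.

The function $Q(x)=\int_0^x(e^{-R}-\mu)\,dy$ vanishes at every vertex. Let $r(s)=\int_0^s(e^{-Mv}-\mu)\,dv$, which is concave and nonnegative on $[0,1]$. At a fractional distance $s$ from the lower end of a piece, $Q=a\,r(s)$ on an ascent and $Q=-b\,r(s)$ on a descent.

Each ascent precedes its descent, $a\ge b$, and $e^{-\gamma x}$ is nonincreasing. So for any vertex $x_1$, integration by parts gives

$$\int_0^{x_1}e^{-\gamma x}(e^{-R}-\mu)\,dx=\gamma\int_0^{x_1}Q\,e^{-\gamma x}dx\ge0. \tag{A2}$$

The central piece of the flank has length at most $L/3$, so its left end satisfies $L/3\le x_1\le L/2$. Using $(1-e^{-y})/y\ge1/(1+y)$ twice, and then $M+\gamma L=h$, we find

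$$Z\ge\mu\int_0^{L/3}e^{-\gamma x}dx\ge\frac{L}{(1+M)(3+\gamma L)}\ge\frac{4L}{(h+4)^2}. \tag{A3}$$

Eqs (A1) and (A3) give Eq. (27).

## Appendix B

With reflection at $x=0$ and absorption at $x=L$, the mean first passage time from $0$ is [2]

$$\tau[U]=\int_0^Lp\,dx,\qquad p(x)=\int_0^xe^{U(x)-U(y)}dy .$$

Let $q(x)=\int_x^Le^{U(y)-U(x)}dy$. The inequality $e^z\ge1+z$ gives, for any other potential $V$,

$$\tau[V]\ge\tau[U]+\int_0^L(p-q)(V-U)\,dx, \tag{B1}$$

with equality only if $V-U$ is constant. The stationarity condition $p=q$ is the one obtained in [6].

Let $U$ consist of an ascent of slope $F$ to a level $G$, a plateau of length $d$, a descent of slope $-1/m$ to the level $h-G$, a second plateau of length $d$, and an ascent of slope $F$ to $h$. Choose

$$m=\frac{e^G-1}F+d,\qquad L=\frac{2G}F+2d+(2G-h)\,m, \tag{B2}$$

with $h/2\le G\le H$, and with $d=0$ unless $G=H$. As first $G$ and then $d$ is raised, the expression for $L$ increases continuously from $h/F$ to infinity. So Eq. (B2) has exactly one solution. The descent is admissible if $Fm\ge1$, which always holds for $h\ge2\ln2$.

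From $p'=1+U'p$ and $p(0)=0$, the function $p$ rises to $m$ on the first two pieces, equals $m$ on the descent, and rises further on the last two. The relation $U(L-x)=h-U(x)$ gives $q(x)=p(L-x)$. Hence $p\le q$ on the first two pieces, where $U=U_{\rm hi}$; $p=q$ on the descent; and $p\ge q$ on the last two pieces, where $U=U_{\rm lo}$.

The integral in Eq. (B1) is therefore nonnegative for every admissible $V$, and $U$ is the unique minimiser. Integrating $p$ piece by piece,

$$\tau_{\min}=(2+2G-h)\,m^2-(m-d)^2+\frac{2(e^G-1-G)}{F^2}. \tag{B3}$$

The derivation holds for any $h\ge0$ provided $Fm\ge1$. As $F\to\infty$ at fixed $H$, Eq. (B3) tends to $L^2/(2+\Delta U)$, where $\Delta U=2H-h$ is the allowed energy range. This is the result of Chupeau *et al* [6].
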